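\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{(\ell)}}
\newcommand{\Xst}{\mathfrak{X}}
\newcommand{\Yst}{\mathfrak{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\git}{/\!\!/}
\newcommand{\pH}{{}^pH}

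\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Sl}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\title[DT theory vs.\ integral intersection cohomology]{Donaldson--Thomas theory versus integral intersection cohomology: the exact set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorem of Meinhardt and Reineke identifying Donaldson--Thomas functions with intersection complexes has been extended, with rational coefficients, to smooth symmetric stacks. The main result of this paper determines which primes have to be inverted. For an odd prime $\ell$, the cohomological integrality theorem for a smooth symmetric quotient stack holds in perverse cohomology over $\Zl$ if and only if $\ell$ is not a torsion prime of the stabilizer of any closed point. For $\ell=2$ the same criterion is true for orthogonal stacks and false for symmetric ones. For topologically trivial semistable principal bundles on a curve of genus at least two, the admissible primes are exactly the pretty good ones. The proof rests on a degeneration which replaces a stabilizer by a Levi subgroup.
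\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Donaldson--Thomas invariants were introduced by R.\ Thomas \cite{Thomas}, and extended to moduli problems with strictly semistable objects by D.\ Joyce and Y.\ Song \cite{JS} and by M.\ Kontsevich and Y.\ Soibelman \cite{KoSo}. Their geometric meaning for quivers was found by S.\ Meinhardt and M.\ Reineke \cite{MR}: for a generic stability condition, the Donaldson--Thomas function is the class of the intersection complex of the closure of the stable locus. In other words, the direct image of the constant sheaf from the moduli stack to the moduli space has the class of a symmetric algebra on intersection complexes.

This result has been strengthened several times. It was carried over to curves and other categories of homological dimension one in \cite{MoR}, \cite{Meinhardt}. B.\ Davison and S.\ Meinhardt \cite{DM} turned it into an isomorphism given by the Hall product, now called the cohomological integrality theorem, and allowed potentials. After work of L.\ Hennecart \cite{Hennecart} and T.\ Kinjo \cite{Kinjo}, it was proven for orthogonal stacks with arbitrary reductive stabilizers by C.\ Bu, B.\ Davison, A.\ Ib\'a\~nez N\'u\~nez, T.\ Kinjo and T.\ P\u{a}durariu \cite{BDIKP}, and for symmetric stacks by Hennecart and Kinjo \cite{HK}. All these papers use rational coefficients. They rely on the decomposition theorem and average over Weyl groups, and neither tool is available over the integers.\\[1ex]
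The aim of this paper is to find out which denominators are needed. Let $\Xst=U/G$ be a smooth quotient stack with good quotient $p:\Xst\to X$, and put
\[ \cH^j=\pH^j\bigl(p_\ast k[\dim\Xst]\bigr) \]
for a ring of coefficients $k$. The decompositions of a dimension vector into dimension vectors of stable representations are replaced in this generality by \emph{stable faces} $\alpha$. Such a face comes with a torus $S_\alpha$, a finite morphism $g_\alpha:X_\alpha\to X$, and a finite group $W_\alpha$ with a sign character $\varepsilon_\alpha$. We write $\Alt_\alpha$ for the image of the operator $\sum_{w\in W_\alpha}\varepsilon_\alpha(w)w$. A prime is a \emph{torsion prime} of a reductive group $H$ if it divides $|\pi_0(H)|$ or occurs in the torsion of $H^\ast(BH^\circ,\ZZ)$. Here is our main result; the remaining notation is explained in sections 2 and 3.

\begin{theorem}\label{main}
Let $\Xst$ be a smooth symmetric quotient stack and $k$ a subring of $\QQ$. If $2$ is not invertible in $k$, assume that $\Xst$ is orthogonal. Then the following are equivalent.
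\begin{enumerate}
\item[(a)] The torsion primes of the stabilizers of all closed points of $\Xst$ are invertible in $k$.
\item[(b)] All the perverse sheaves $\cH^j$ are torsion free.
\item[(c)] For every $j$ there is an isomorphism
\begin{equation}\label{integrality}
\cH^j\cong\bigoplus_\alpha\Alt_\alpha\Bigl(g_{\alpha\ast}\ICS_{X_\alpha}(k)\otimes H^{j-\dim S_\alpha}(BS_\alpha,k)\Bigr),
\end{equation}
where $\alpha$ runs through the conjugacy classes of stable faces.
\end{enumerate}
If these conditions hold, the isomorphism is given by Hall induction.
\end{theorem}

The orders of the Weyl groups play no role in (a). The proof does not use the rational theorem, so for $k=\QQ$ it gives a new proof of the decomposition of \cite{HK} for quotient stacks. Quiver moduli have no torsion primes, and the theorem of \cite{MR} is recovered by tensoring with $\QQ$ and passing to the Grothendieck group, see section 4.3. The next two corollaries concern other structure groups.

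\begin{corollary}[Principal bundles]\label{bundles}
Let $H$ be a connected reductive group and $C$ a smooth projective curve of genus at least two. Formula \eqref{integrality} holds over $\Zl$ for the stack of topologically trivial semistable $H$-bundles on $C$ if and only if $\ell$ is pretty good for $H$, that is, $\ell$ is good for the root system and divides neither $|\pi_0(Z(H))|$ nor $|\pi_1(H_{der})|$. In that case it holds for every topological type.
\end{corollary}

The smallest admissible ring is thus $\ZZ[1/n]$ for $\Sl_n$, it is $\ZZ[1/2]$ for symplectic and spin groups of any rank, and it is $\ZZ[1/30]$ for $E_8$.

\begin{corollary}[Orthosymplectic quivers]\label{classical}
Let $G$ be a product of general linear, orthogonal and symplectic groups. Call the natural representations of the factors and their duals basic. Let $V$ be a direct sum of tensor products of two basic modules and of symmetric or exterior squares of basic modules. If $V$ is self-dual for $G^\circ$, then \eqref{integrality} holds for $V/G$ over $\ZZ[1/2]$.
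\end{corollary}

These stacks need not be orthogonal, as the tensor product of the natural representations of a symplectic and an odd orthogonal group shows. The theorem also has consequences for the intersection complexes themselves, and for potentials.

\begin{corollary}[Reduction modulo $\ell$]\label{reduction}
Assume that the hypotheses and condition {\rm (a)} of Theorem \ref{main} hold for $k=\Zl$. Then, for every stable face $\alpha$, the complex $\ICS_{X_\alpha}(\Zl)$ is Verdier self-dual, and
\[ \ICS_{X_\alpha}(\Zl)\otimes^L\FF_\ell\cong\ICS_{X_\alpha}(\FF_\ell). \]
This applies to $X$ itself if some closed orbit has a finite stabilizer.
\end{corollary}

\begin{coroll}{}\end{coroll}
\begin{corollary}[Potentials]\label{potentials}
Under the hypotheses and condition {\rm (a)} of Theorem \ref{main}, let $f$ be a regular function on $X$. Then \eqref{integrality} remains true if the constant sheaf on $\Xst$ and the complexes $\ICS_{X_\alpha}(k)$ are replaced by their vanishing cycles with respect to $f$.
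\end{corollary}

Over $\QQ$, orthogonality is superfluous by \cite{HK}, and one would like to remove it from Theorem \ref{main} as well. This is impossible.

\begin{theorem}\label{two}
The symmetric stack $(\CC^2\otimes\CC^2\otimes\CC^2)/\Sl_2^3$ satisfies {\rm (a)} for $k=\ZZ$, but {\rm (b)} and {\rm (c)} fail for $k=\ZZ_{(2)}$.
\end{theorem}

At the prime $2$ we therefore have no exact criterion for stacks which are not orthogonal: condition (a) is still necessary, but no longer sufficient. The passage to perverse cohomology cannot be avoided either, since $p_\ast k$ itself need not split (section 6.3).\\[1ex]
Here is an outline. Section 2 introduces symmetric stacks, torsion primes and faces. Section 3 deals with perverse sheaves over a principal ideal domain and with Hall induction. It ends with Theorem \ref{local}, which controls the subobjects and quotients of $\cH^j$ at the origin of a linear quotient. This statement takes the place of virtual smallness and of the hard Lefschetz theorem in \cite{MR}. In section 4 we deduce from it that (a) implies (b) and (c), and we prove the corollaries.

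Theorem \ref{local} is proven in section 5. For an orthogonal representation we use the vanishing cycles of an invariant quadratic form, an idea taken from \cite{BDIKP}. A symmetric representation need not have such a form. However, for odd $\ell$ it acquires one on a Levi subgroup whose Weyl group has index prime to $\ell$, and we show that the direct image for the whole group is a summand of the nearby cycles of the direct image for this subgroup. The degeneration is the one of a semisimple orbit to a cotangent bundle, familiar from Springer theory \cite{Grinberg}. The summand is split off by an intersection form as in \cite{JMW}, and Levi subgroups of index prime to $\ell$ appear in the modular generalized Springer correspondence \cite{AHJR}. Finally, section 6 shows that (a) is necessary and proves Theorem \ref{two}.

\section{Symmetric quotient stacks}

\subsection{Stabilizers and slices}

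We work over $\CC$. By a smooth quotient stack we mean $\Xst=U/G$, where $G$ is connected and reductive and $U$ is a smooth irreducible $G$-variety with a good quotient $X$. Disconnected groups are covered by embedding them into a general linear group. For $x\in X$ choose a point $u$ in the closed orbit over $x$. Its stabilizer $G_x$ is reductive and acts on $N_x=T_uU/\fg u$.

\begin{definition}
The stack $\Xst$ is symmetric if every $N_x$ is a self-dual $G_x^\circ$-module. It is orthogonal if every $N_x$ has a nondegenerate $G_x^\circ$-invariant quadratic form.
\end{definition}

These properties are called almost symmetric and almost orthogonal in \cite{BDIKP}, \cite{HK}. By Luna's slice theorem \cite{Luna1}, the morphism $p$ is isomorphic over an analytic neighborhood of $x$ to $N_x/G_x\to N_x\git G_x$ over a neighborhood of the origin. The points with stabilizer conjugate to $G_x$ form the Luna stratum of $x$. There are finitely many strata, and they are locally closed. If we write $N_x=N_x^{G_x}\oplus V_x$, then
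\begin{equation}\label{slice}
N_x/G_x=N_x^{G_x}\times V_x/G_x,
\end{equation}
and the stratum of $x$ corresponds to $N_x^{G_x}\times\{0\}$.

\subsection{Torsion primes}

For a connected reductive group $H$ with maximal torus $T$, the following conditions are equivalent (see \cite{Borel}, \cite{Demazure}, \cite{Steinberg}):
\begin{enumerate}
\item $H^\ast(BH,\Zl)$ is torsion free;
\item the Gysin map $H^\ast(BT,\Zl)\to H^\ast(BH,\Zl)$, given by integration over the flag variety, is surjective;
\item every elementary abelian $\ell$-subgroup of $H$ lies in a torus.
\end{enumerate}
They pass to Levi subgroups, and they imply the surjectivity of the Gysin map over $\FF_\ell$. They fail exactly for the divisors of $|\pi_1(H_{der})|$ and for the following primes attached to the simple factors: $2$ for $B_n$ $(n\ge3)$, $D_n$ $(n\ge4)$ and $G_2$; $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

\subsection{Faces}

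A \emph{face} is a pair $\alpha=(S,Y)$ consisting of a subtorus $S=S_\alpha\subset G$ and a connected component $Y$ of $U^S$. This is a concrete form of the notion used in \cite{BDIKP}. Put $L=Z_G(S)$ and $\Xst_\alpha=Y/L$. The stack $\Xst_\alpha$ is again a smooth quotient stack, and the morphism $g_\alpha:X_\alpha\to X$ of good quotients is finite \cite{Luna2}. Let $W_\alpha$ be the stabilizer of $Y$ in the finite group $N_G(S)/L$. It acts on $S$, and it acts on $X_\alpha$ over $X$.

The points $y\in g_\alpha^{-1}(x)$ correspond to the $L$-orbits in the intersection of $Y$ with the closed orbit over $x$. If $u$ is chosen in the orbit belonging to $y$, then $S\subset G_x$, and the local model of $\Xst_\alpha$ at $y$ is $N_x^S/Z_{G_x}(S)$. The identity component of $Z_{G_x}(S)$ is the Levi subgroup $Z_{G_x^\circ}(S)$ of $G_x^\circ$, and its component group embeds into $\pi_0(G_x)$. Consequently, symmetry, orthogonality and condition (a) pass from $\Xst$ to $\Xst_\alpha$.

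We call $y$ \emph{stable} if $S$ is a maximal torus of $G_x$, that is, if $Z_{G_x}(S)^\circ=S$. The stable points form an open subset $X_\alpha^{st}\subset X_\alpha$, and the face is called stable if this subset is nonempty. There are finitely many stable faces up to conjugacy.

\begin{lemma}\label{faces}
For every $x\in X$ there is a stable face $\alpha$, unique up to conjugacy, with $x\in g_\alpha(X_\alpha^{st})$. All points of $g_\alpha^{-1}(x)$ are stable, and $W_\alpha$ permutes them transitively with stabilizer $N_{G_x}(S)/Z_{G_x}(S)$. Non-conjugate stable faces have different images in $X$.
\end{lemma}
\begin{proof}
Take for $S$ a maximal torus of the stabilizer of $u$, and for $Y$ the component of $U^S$ through $u$. Every point of $g_\alpha^{-1}(x)$ is stable because $\dim S=\rk G_x$. The group $G$ acts transitively on the pairs formed by a point of the closed orbit and a maximal torus of its stabilizer. This gives uniqueness and the assertion about $W_\alpha$. For non-conjugate faces the constructible sets $g_\alpha(X_\alpha^{st})$ are thus disjoint, so their closures $g_\alpha(X_\alpha)$ are different.
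\end{proof}

For every face we fix a cocharacter $\lambda$ of $S$ which pairs nontrivially with all nonzero weights of $S$ on $T_uU\oplus\fg$. These weights do not depend on $u\in Y$. Writing $e$ for the product of the weights, we obtain a nonzero rational function
\[ \kappa=\frac{e\bigl((T_uU)^{\lambda<0}\bigr)}{e(\fg^{\lambda<0})}=\frac{e(N_x^{\lambda<0})}{e(\fg_x^{\lambda<0})} \]
on the Lie algebra of $S$. If $\Xst$ is symmetric, another choice of $\lambda$ changes $\kappa$ only by a sign. Hence $w(\kappa)=\varepsilon_\alpha(w)\kappa$ for a character $\varepsilon_\alpha:W_\alpha\to\{\pm1\}$, the cotangent sign of \cite{BDIKP}. We put
\[ a_\alpha=\sum_{w\in W_\alpha}\varepsilon_\alpha(w)\,w . \]

\section{Integral intersection complexes}

\subsection{Perverse sheaves}

Let $k$ be a subring of $\QQ$ or a field $\FF_\ell$. All functors are derived, and we use the middle perversity $p$ of \cite{BBD}, \cite{Juteau}. A perverse sheaf is \emph{torsion free} if every nonzero element of $k$ acts on it by a monomorphism. For a closed embedding $i$ and a perverse sheaf $\cF$, the largest subobject and the largest quotient of $\cF$ supported on the image of $i$ are $\pH^0(i^!\cF)$ and $\pH^0(i^\ast\cF)$.

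The intersection complex $\ICS_Z(k)$ of an irreducible variety $Z$ is characterized as the extension of $k[\dim Z]$ from the smooth locus which has no nonzero subobject or quotient supported on a proper closed subset. In particular, it is torsion free. Direct images under finite maps are t-exact and preserve intermediate extensions. It follows that $\ICS_Z(k)=k[\dim Z]$ if $Z$ is locally the quotient of a manifold by a finite group of invertible order. It also follows that the summands in \eqref{integrality} are torsion free intermediate extensions of local systems. Thus (c) implies (b).

\subsection{Nearby and vanishing cycles}

For a regular function $f$ we denote the nearby cycles by $\psi_f$ and put $\phi_f\cF=(R\Gamma_{\{\re f\ge0\}}\cF)|_{f^{-1}(0)}$. The functors $\phi_f$ and $\psi_f[-1]$ are t-exact, and $\phi_f$ is the identity on complexes supported on $f^{-1}(0)$. The stalk and the costalk of $\psi_f\cF$ at a point are the cohomology and the compactly supported cohomology of $\cF$ on the open Milnor fiber. For these facts over $k$ see \cite[Chapters 8 and 10]{KaSc} and \cite{Schuermann}.

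Although $p$ is not proper, it behaves like a proper map. Rationally this is known from \cite{DM}, \cite{Kinjo}. The following argument works for all coefficients.

\begin{lemma}\label{proper}
For bounded below complexes on $\Xst$, the functor $p_\ast$ commutes with restriction to closed subsets of $X$. Hence it commutes with $\psi_f$ and $\phi_f$ for every regular function $f$ on $X$.
\end{lemma}
\begin{proof}
We may assume that $U$ is closed in a $G$-module. Fix a maximal compact subgroup $K\subset G$ and a $K$-invariant Hermitian norm with moment map $\mu$. Then $\mu^{-1}(0)\cap U\to X$ is proper \cite{Schwarz}. Given a relatively compact open set $\Omega\subset X$, choose $R$ such that $\mu$ has no zero of norm $\ge R$ over the closure of $\Omega$.

Regard $\mu(u)$ as an element of $\sqrt{-1}\,\mathrm{Lie}(K)$. With the appropriate sign, the vector field $u\mapsto-\mu(u)u$ is $K$-invariant, is tangent to the $G$-orbits, and strictly decreases the norm where $\mu\ne0$. Over $\Omega$, its flow exhibits $\{|u|\ge R\}$ as a bundle of half-open intervals over $\{|u|=R\}$. A $G$-equivariant complex is constant along these intervals. Since $G/K$ is contractible, $p_\ast$ can therefore be computed as the $K$-equivariant direct image from $\{|u|\le R\}$, and the same holds after restriction to a closed subset of $\Omega$. The set $\{|u|\le R\}$ is proper over $\Omega$, so proper base change applies. The other operations in the definitions of $\psi_f$ and $\phi_f$ commute with every direct image.
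\end{proof}

By \eqref{slice}, the cohomology sheaves of $p_\ast k$ are locally constant on the Luna strata. Their stalk at $x$ is $H^\ast(BG_x,k)$, because the nullcone of $N_x$ is contractible.

\subsection{Hall induction}

Let $\Xst$ be symmetric. Put $\cA=p_\ast k[\dim\Xst]$, so that $\cH^j=\pH^j(\cA)$. The corresponding objects for $\Xst_\alpha$ are denoted by $\cA_\alpha$ and $\cH^j_\alpha$. Let $P\subset G$ be the parabolic subgroup of $\lambda$, and let $Y^+\subset U$ be the smooth closed subvariety of points with $\lim_{t\to0}\lambda(t)u\in Y$. In the correspondence
\[ \Xst_\alpha\longleftarrow Y^+/P\longrightarrow\Xst \]
the first map has contractible fibers, and the second is representable and proper. By symmetry, $2\dim Y^+/P=\dim\Xst+\dim\Xst_\alpha$. Pull-back followed by the Gysin map is therefore a morphism of degree zero
\[ m_\alpha:g_{\alpha\ast}\cA_\alpha\longrightarrow\cA, \]
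the \emph{Hall induction} of \cite{Hennecart}, \cite{BDIKP}. We use the same symbol for the maps it induces on perverse cohomology.

In the local model $G\times_{G_x}N_x$ of $U$, the attractor of the component $L\times_{Z_{G_x}(S)}N_x^S$ is $P\times_{P\cap G_x}N_x^{\lambda\ge0}$. So the summand of $m_\alpha$ near $x$ which belongs to $y\in g_\alpha^{-1}(x)$ is the Gysin map of
\begin{equation}\label{localHall}
N_x^{\lambda\ge0}/(P\cap G_x)\longrightarrow N_x/G_x .
\end{equation}

We can now state the local result on which everything depends. Let $G$ be a possibly disconnected reductive group with maximal torus $T$, and let $V$ be a $G$-module. Let $\lambda$ be a regular cocharacter of $T$ with $V^\lambda=V^T$, and $B\subset G^\circ$ the Borel subgroup it defines. Form $\cA$ and $\cH^j$ for $V/G$. Write $m:\cA^+\to\cA$ for the direct image on $V\git G$ of the Gysin map of $V^{\lambda\ge0}/B\to V/G$, and $\cC^j$ for the cokernel of $\pH^j(m)$. Let $i$ be the inclusion of the origin into $V\git G$.

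\begin{theorem}\label{local}
Let $\ell$ be a prime which is not a torsion prime of $G$, and let $k=\Zl$ or $k=\FF_\ell$. Assume that $V$ is self-dual for $G^\circ$, and orthogonal for $G^\circ$ if $\ell=2$. Then
\begin{enumerate}
\item $H^0(i^!\cH^j)$ is a free $k$-module for all $j$, and it is zero for $j<\rk G$;
\item $H^0(i^\ast\cC^j)=0$ for all $j$.
\end{enumerate}
\end{theorem}

The proof is given in section 5. By localization, the theorem holds for every subring $k\subset\QQ$ in which the torsion primes of $G$ are invertible, provided that $2\in k^\times$ or that $V$ is orthogonal for $G^\circ$.

\section{Hall induction and intersection complexes}

\subsection{The generators}

In this subsection and the next we assume the hypotheses and condition (a) of Theorem \ref{main}. Let $\alpha=(S,Y)$ be a stable face. The stabilizer of a stable point is a central extension of a finite group of invertible order by $S$. Restriction to $BS$ is therefore an isomorphism on the cohomology of its classifying space, and we obtain
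\begin{equation}\label{stablelocus}
\cH_\alpha^j|_{X_\alpha^{st}}\cong\cB^j_\alpha|_{X_\alpha^{st}},\qquad\text{where}\quad\cB_\alpha^j:=\ICS_{X_\alpha}(k)\otimes H^{j-\dim S}(BS,k).
\end{equation}

\begin{lemma}\label{strata}
Let $x\in X$, let $\Sigma$ be its Luna stratum, and let $\alpha$ be the face of Lemma \ref{faces}. The following holds near $x$.
\begin{enumerate}
\item Every subobject of $\cH^j$ supported on $\Sigma$ is torsion free.
\item The cokernel of $m_\alpha:g_{\alpha\ast}\cH^j_\alpha\to\cH^j$ has no nonzero quotient supported on $\Sigma$.
\item If $j<\rk G_x$, then $\cH^j$ has no nonzero subobject or quotient supported on $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{slice}, $\cH^j$ is the external product of the constant perverse sheaf on $N_x^{G_x}$ and the corresponding object for $V_x/G_x$. Hence Theorem \ref{local}(1) gives (1), and also the assertion about subobjects in (3). The identity component of $P\cap G_x$ is a Borel subgroup of $G_x^\circ$, so the map $m$ of Theorem \ref{local} factors through the Gysin map of \eqref{localHall}. Thus (2) follows from Theorem \ref{local}(2). Finally, if $j<\rk G_x=\dim S$, then $g_{\alpha\ast}\cH^j_\alpha$ vanishes near $x$ by \eqref{stablelocus} and Lemma \ref{faces}. So (2) implies the rest of (3).
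\end{proof}

We will apply the lemma at a general point $x$ of the support of a nonzero perverse sheaf. Near such a point the support is contained in the Luna stratum of $x$. Taking for this sheaf the kernel of multiplication by a nonzero integer on $\cH^j$, we see from (1) that $\cH^j$ is torsion free. Thus (a) implies (b). The same applies to $\cH^j_\alpha$.

\begin{proposition}\label{generators}
Let $\alpha$ be a stable face and $r=\dim S$. Then $\cH^j_\alpha=0$ for $j<r$, and $\cH^r_\alpha=\ICS_{X_\alpha}(k)$. The isomorphism \eqref{stablelocus} extends uniquely to a morphism $\iota:\cB^j_\alpha\to\cH^j_\alpha$. After tensoring with $\QQ$, it is induced by a morphism $\cB^j_\alpha[-j]\to\cA_\alpha$.
\end{proposition}
\begin{proof}
Outside $X_\alpha^{st}$ the stabilizers have rank greater than $r$. By Lemma \ref{strata}(3) for $\Xst_\alpha$, the sheaves $\cH^j_\alpha$ with $j\le r$ have no subobject or quotient supported there. Together with \eqref{stablelocus}, this proves the first assertion.

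The characters of $L$ restrict to a subgroup of finite index of the character group of the central torus $S$. Given $b\in H^{j-r}(BS,k)$, some multiple $nb$ with $n\ge1$ is thus the restriction of a class in $H^{j-r}(BL,k)$. Cup product with this class gives a morphism $c:\ICS_{X_\alpha}(k)=\cH^r_\alpha\to\cH^j_\alpha$, which is divisible by $n$ over $X_\alpha^{st}$. Its image in $\cH^j_\alpha/n\cH^j_\alpha$ is a quotient of $\ICS_{X_\alpha}(k)$ with proper support, hence zero. As $\cH^j_\alpha$ is torsion free, we can divide $c$ by $n$. Doing this for a basis of $H^{j-r}(BS,k)$ defines $\iota$. Uniqueness again follows from the absence of quotients with proper support. The last assertion holds because $\cH^r_\alpha[-r]$ is the lowest perverse truncation of $\cA_\alpha$, and cup products act on $\cA_\alpha$.
\end{proof}

\subsection{The main result}

The following theorem contains the implication from (a) to (c).

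\begin{theorem}\label{pbw}
For every stable face $\alpha$, the morphism $m_\alpha\iota:g_{\alpha\ast}\cB^j_\alpha\to\cH^j$ has the same kernel as the endomorphism $a_\alpha$ of $g_{\alpha\ast}\cB^j_\alpha$. As $\alpha$ runs through the conjugacy classes of stable faces, $\cH^j$ is the direct sum of the images.
\end{theorem}
\begin{proof}
We first show that the images generate $\cH^j$. Suppose that the quotient by their sum is nonzero. Choose a general point $x$ of its support, and let $\alpha$ be the face of Lemma \ref{faces}. All points over $x$ are stable, so $g_{\alpha\ast}\iota$ is an isomorphism near $x$. This contradicts Lemma \ref{strata}(2).

Since $\cH^j$ and $g_{\alpha\ast}\cB^j_\alpha$ are torsion free, the remaining assertions may be checked for $k=\QQ$. Then $g_{\alpha\ast}\cB^j_\alpha$ is the intermediate extension of a local system with finite monodromy. It is semisimple, and all its constituents have support $g_\alpha(X_\alpha)$. These supports are different for non-conjugate faces by Lemma \ref{faces}, so the sum of the images is direct. Moreover, the surjection $\bigoplus_\alpha g_{\alpha\ast}\cB^j_\alpha\to\cH^j$ has a section. Composing these sections with the lifts of Proposition \ref{generators} and with Hall induction, we obtain an isomorphism $\bigoplus_j\cH^j[-j]\cong\cA$, in which every $\cH^j$ is semisimple.

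It suffices to compare the two kernels at a general point $x$ of $g_\alpha(X_\alpha)$. Put $z=\dim X_\alpha$. The lift $g_{\alpha\ast}\cB^j_\alpha\to\cA[j]$ factors through the perverse truncation of $\cA$ in degrees $\le j$. At $x$, the truncation in degrees $<j$ has no stalk cohomology in degrees $\ge j-z$. On stalks, the lift therefore induces the composition
\[ H^{-z}(g_{\alpha\ast}\cB^j_\alpha)_x\longrightarrow H^{-z}(\cH^j)_x\longrightarrow H^{j-z}(\cA)_x. \]
The second map is injective since $\cA$ splits, and the image of $m_\alpha\iota$ is a summand of $\cH^j$. So the kernel of $m_\alpha\iota$ at $x$ is the kernel of the map induced by Hall induction on stalks,
\[ m_x:\bigoplus_{y\in g_\alpha^{-1}(x)}H^\ast(BS,\QQ)\longrightarrow H^\ast(BG_x,\QQ). \]

Restriction along $\Xst_\alpha\to\Xst$ gives a map $\rho$ in the opposite direction. It is injective because $S$ is a maximal torus of $G_x$, and its image consists of $W_\alpha$-invariants. Let $b$ belong to the summand of $y$. The localization formula for the Gysin map of \eqref{localHall} shows that the $y$-component of $\rho\, m_x(b)$ is $\sum_w w(\kappa b)$, with $w$ running through $N_{G_x}(S)/Z_{G_x}(S)$. By Lemma \ref{faces} and invariance,
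\[ \rho\, m_x(b)=\sum_{w\in W_\alpha}w(\kappa b)=\kappa\cdot a_\alpha(b). \]
This formula extends linearly to all $b$. As $\kappa\ne0$, the kernels of $m_x$ and $a_\alpha$ agree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
Theorem \ref{local} also holds over $\FF_\ell$, and so do Lemma \ref{strata} and the first assertion of Proposition \ref{generators}. The complex $\cA_\alpha$ over $\FF_\ell$ is the reduction of the one over $\Zl$. As the $\cH^j_\alpha$ are torsion free, reduction commutes with perverse cohomology. In degree $\dim S$ this is the asserted isomorphism.

The Verdier dual of $\ICS_{X_\alpha}(\Zl)$ is the intersection complex for the dual perversity $p_+$. There is a canonical morphism from the former to the latter which is the identity on the smooth locus \cite[\S2]{Juteau}. Modulo $\ell$ it becomes a nonzero endomorphism of the simple perverse sheaf $\ICS_{X_\alpha}(\FF_\ell)$. Its cone therefore vanishes by Nakayama's lemma.
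\end{proof}

\begin{proof}[Proof of Corollary \ref{potentials}]
Apply the exact functor $\phi_f$ to \eqref{integrality}. It commutes with the finite direct images $g_{\alpha\ast}$, and with $p_\ast$ by Lemma \ref{proper}.
\end{proof}

\subsection{Application to quivers}

Let $\Xst$ be the stack of semistable representations of dimension vector $d$ of a quiver. Assume that the stability condition is generic in the sense of \cite{MR}, so that the Euler form $(-,-)$ is symmetric on the dimension vectors with the slope of $d$. At a polystable representation $\bigoplus_aE_a^{m_a}$ we have
\[ G_x=\prod_a\Gl_{m_a},\qquad N_x=\bigoplus_{a,b}\mathrm{Ext}^1(E_a,E_b)\otimes\mathrm{Hom}(\CC^{m_a},\CC^{m_b}). \]
The dimension of $\mathrm{Ext}^1(E_a,E_b)$ is symmetric in $a$ and $b$. Hence the trace form makes $\Xst$ orthogonal, and Theorem \ref{pbw} holds for $k=\ZZ$.

The stable faces correspond to the unordered decompositions $d=d^1+\dots+d^n$ into dimension vectors of stable representations of the same slope. Here $S=\GG_m^n$, the variety $X_\alpha$ is the product of the moduli spaces $\mathcal{M}^{ss}_{d^a}$, and $W_\alpha$ permutes equal parts. On the transposition of two parts equal to $e$, the character $\varepsilon_\alpha$ has the value $(-1)^{(e,e)}$. This is the Koszul sign of $\ICS_{\mathcal{M}^{ss}_e}[-1]$, since $\dim\mathcal{M}^{ss}_e=1-(e,e)$. Over $\QQ$, the sum over all $d$ of the right hand side of \eqref{integrality} is therefore
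\[ \Sym\Bigl(\bigoplus_e\ICS_{\overline{\mathcal{M}^{st}_e}}(\QQ)\otimes H^\ast(B\GG_m,\QQ)[-1]\Bigr). \]
Up to Tate twists, Hall products and Chern classes are morphisms of mixed Hodge modules \cite{DM}. Dualizing and passing to the Grothendieck group gives \cite[Theorem 1.1]{MR}.

\begin{proof}[Proof of Corollary \ref{classical}]
The stack is symmetric because $N_x\oplus\fg/\fg_x\cong V$. A point of $V$ is a collection of linear maps between basic modules. Consider the algebra of those endomorphisms of the basic modules which commute with these maps, with their transposes, and with the given bilinear forms. Transposition is an anti-involution $\ast$ of this algebra, and the stabilizer of the point is the group $\{a\mid a^\ast a=1\}$. It maps onto the corresponding group of the semisimple quotient algebra, with unipotent kernel. A reductive stabilizer is therefore a product of general linear, orthogonal and symplectic groups, and has no odd torsion prime.
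\end{proof}

\subsection{Application to principal bundles}

\begin{proof}[Proof of Corollary \ref{bundles}]
The semistable $H$-bundles of a fixed topological type form a smooth quotient stack \cite{Ramanathan2}, which is orthogonal \cite{BDIKP}. The automorphism group of a polystable bundle is the centralizer $Z_H(\Gamma)$ of its holonomy group $\Gamma\subset H$ \cite{Ramanathan1}.

Let $\ell$ be pretty good. By \cite{Herpel}, this property passes to Levi subgroups, and the quotient of the character lattice by the span of any set of roots has no $\ell$-torsion. If $h\in H$ has $\ell$-power order, then $Z_H(h)$ is connected, as $\ell\nmid|\pi_1(H_{der})|$ \cite{Steinberg}. The component group of its center has order prime to $\ell$. So $h$ lies in the connected center of $Z_H(h)$, and $Z_H(h)$ is a Levi subgroup. By induction, every finite abelian $\ell$-subgroup $A\subset H$ lies in the connected center of $Z_H(A)$, which is a torus. If $A\subset Z_H(\Gamma)$, then $\Gamma\subset Z_H(A)$, and this torus lies in $Z_H(\Gamma)$. Every finite abelian $\ell$-subgroup of $Z_H(\Gamma)$ is thus contained in a torus of $Z_H(\Gamma)$. Cyclic subgroups show that $\ell\nmid|\pi_0(Z_H(\Gamma))|$, and then $\ell$ is not a torsion prime by section 2.2.

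Conversely, if $\ell$ divides $|\pi_1(H_{der})|$, it is a torsion prime of the automorphism group of the trivial bundle. If $\ell$ is bad or divides $|\pi_0(Z(H))|$, there is a connected reductive subgroup $H'$ of maximal rank such that $\ell$ divides $|\pi_0(Z(H'))|$. In the first case, delete a vertex with label $\ell$ from an extended Dynkin diagram; in the second, take $H'=H$. A maximal compact subgroup of $H'$ is topologically generated by two elements, and $\pi_1(C)$ maps onto a free group of rank two. We obtain a topologically trivial polystable bundle with automorphism group $Z_H(H')=Z(H')$. So (a) fails, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{local}}

We may assume that $G$ is connected. Indeed, the map $V\git G^\circ\to V\git G$ is finite, with a single point over the origin. Pull-back and transfer along $V/G^\circ\to V/G$ compose to the unit $|\pi_0(G)|$. Hence $\cA$ is a summand of the direct image of its counterpart for $G^\circ$. Since $m$ is its counterpart followed by the transfer, $\cC^j$ is a quotient of the direct image of its counterpart.

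\subsection{Orthogonal representations}

Assume that $V$ has a nondegenerate invariant quadratic form $q$, which we also regard as a function on $V\git G$. Its only critical point on $V$ is $0$. Its restriction to $V^{\lambda\ge0}$ is pulled back from a nondegenerate form on $V^T$, so it has critical locus $V^{\lambda>0}$. By Lemma \ref{proper}, both $\phi_q\cA$ and $\phi_q\cA^+$ are supported at the origin. Everything is invariant under positive dilations. Up to shifts, $\phi_q(m)$ is therefore the Gysin map
\begin{equation}\label{gysin}
H^\ast_B\bigl(V^{\lambda\ge0},\{\re q<0\}\bigr)\longrightarrow H^\ast_G\bigl(V,\{\re q<0\}\bigr).
\end{equation}

Choose a maximal compact subgroup $K\subset G$ containing the compact form $T_c$ of $T$, and a $K$-stable real form $V_\RR$ of $V$ on which $q$ is positive definite. Put $V_-=\sqrt{-1}\,V_\RR$. The pair $(V,\{\re q<0\})$ retracts $K$-equivariantly onto $(V_-,V_-\setminus\{0\})$. So the target of \eqref{gysin} is a free $H^\ast(BG,k)$-module on a Thom class $\tau$ of degree $\dim V$. As $\phi_q$ is exact, we get
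\[ \phi_q\cH^j\cong H^{j-\dim G}(BG,k). \]
Exactness also shows that the subobject $H^0(i^!\cH^j)$ of $\cH^j$ embeds into this free module. This proves (1).

Now consider the $T_c$-stable real subspace
\[ D=V_\RR^{T_c}\oplus V^{\lambda>0}\subset V^{\lambda\ge0}. \]
Its real dimension is $\dim V^T+2\dim V^{\lambda>0}=\dim V$, and $\re q\ge0$ on $D$. Hence $D$ is a complement of $V_-$ in $V$. The equivariant fundamental class $[D]$ lies in the source of \eqref{gysin}. Its push-forward to $V$ restricts to the Thom class of $V_-$ up to sign, so it is the pull-back of $\pm\tau$ to $V/B$. By the projection formula, \eqref{gysin} maps $b\cdot[D]$ to $\pm\gamma(b)\tau$ for $b\in H^\ast(BT,k)$, where $\gamma$ is integration over $G/B$. By section 2.2, $\gamma$ is surjective. Therefore $\phi_q\cC^j=0$, and $\cC^j$ has no nonzero quotient supported at the origin. This proves (2).

\subsection{A Levi subgroup of index prime to $\ell$}

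It remains to treat self-dual $V$ and odd $\ell$.

\begin{lemma}\label{levi}
Let $\ell$ be odd. There is a parabolic subgroup $P\supset B$ with Levi subgroup $M\supset T$ such that the Euler characteristic of $G/P$ is prime to $\ell$ and every self-dual $M$-module is orthogonal.
\end{lemma}
\begin{proof}
A self-dual $M$-module is a sum of modules $E\oplus E^\ast$, which are orthogonal, and of irreducible self-dual modules. The connected center of $M$ acts trivially on the latter. Such a module is symplectic only if a central involution of the simply connected cover of $M_{der}$ acts on it by $-1$ \cite[Lemma 79]{Steinberg2}. So it is enough to choose $M$ with simple factors of types $A_{2n},E_6,E_8,F_4,G_2$, whose centers have odd order.

The Euler characteristic of $G/P$ is the index of the Weyl group of $M$ in that of $G$, and we may assume that the root system of $G$ is irreducible. For $E_6,E_8,F_4,G_2$ take $M=G$. For $E_7$ take the Levi subgroup of type $E_6$, of index $56$, if $\ell\ne7$, and the one of type $A_6$, of index $576$, if $\ell=7$. A classical Weyl group contains a symmetric group $S_n$ as a parabolic subgroup whose index is a power of two. Write $n=\sum_an_a\ell^a$ with $0\le n_a<\ell$. By Legendre's formula, the Young subgroup $\prod_a(S_{\ell^a})^{n_a}$ has index prime to $\ell$ in $S_n$. Its factors have type $A_{\ell^a-1}$, and $\ell^a-1$ is even.
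\end{proof}

We use subscripts $G$ and $M$ to distinguish the objects attached to $V/G$ and to $V/M$. By section 5.1, the theorem holds for $V/M$. The map $V\git M\to V\git G$ is in general not finite, so its direct image does not preserve perverse sheaves. We replace it by a nearby cycle functor.

\subsection{The degeneration}

Let $\fu$ be the Lie algebra of the unipotent radical of $P$; we may assume that $\fu\neq0$. Choose $\xi$ in the Lie algebra of the center of $M$ with centralizer $M$. The $P$-orbit of $\xi$ is $\xi+\fu\cong P/M$. The subspace $\fs=\CC\xi\oplus\fu$ of $\fg$ is $P$-stable, and the coefficient $t$ of $\xi$ is an invariant function on it. Consider the stacks
\[ \Yst^+=(V^{\lambda\ge0}\times\fs)/B,\qquad\Yst=(V\times\fs)/P. \]
Both are smooth over the $t$-line, and the natural maps
\[ \Yst^+\longrightarrow\Yst\longrightarrow(V\times\fg\times\CC)/G \]
are representable and proper. Put $X'=(V\times\fg)\git G$. It contains $V\git G$ as a closed subvariety, and we denote the inclusion of its origin by $i$ as well.

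Over $t\ne0$, the map $\Yst^+\to\Yst$ is the product of $\CC^\ast$ with the map $V^{\lambda\ge0}/(B\cap M)\to V/M$ defining $m_M$. The orbits of the elements $t\xi$ are closed. Hence $(v,t)\mapsto(v,t\xi,t)$ induces a closed embedding $\nu:V\git M\times\CC^\ast\to X'\times\CC^\ast$. We define
\[ \Psi(\cF)=\psi_t\,\nu_\ast(\cF\boxtimes k_{\CC^\ast}). \]
This is a t-exact functor from complexes on $V\git M$ to complexes on $X'$.

\begin{lemma}\label{stalks}
If $\cF$ is constructible and equivariant for the dilations of $V$, then $i^\ast\Psi(\cF)\cong i^\ast\cF$ and $i^!\Psi(\cF)\cong i^!\cF$.
\end{lemma}
\begin{proof}
Embed $X'$ into an affine space by invariants $f_a$ which are bihomogeneous on $V\times\fg$. For $0<|t|\ll\epsilon$, the Milnor fiber at the origin meets the image of $\nu$ in the subset
\[ \Bigl\{v\in V\git M\ \Big|\ \sum_a|f_a(v,t\xi)|^2<\epsilon\Bigr\}. \]
This is an open neighborhood of the origin which is stable under dilations by numbers in $(0,1]$. The cohomology of $\cF$ on such a set is $i^\ast\cF$, and its compactly supported cohomology is $i^!\cF$.
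\end{proof}

\begin{lemma}\label{summand}
There is a split epimorphism $r:\Psi(\cA_M)\to\cA_G$ such that $r\circ\Psi(m_M)$ factors through $m_G$.
\end{lemma}
\begin{proof}
By proper base change and Lemma \ref{proper}, nearby cycles commute with the direct images from $\Yst^+$ and $\Yst$ to $X'\times\CC$. Both stacks are smooth over $\CC$. So the nearby cycles of their constant sheaves are constant, and the Gysin map specializes to the Gysin map of the special fibers. Therefore $\Psi(\cA_M)$ is the direct image of $k[\dim V-\dim M]$ from $(V\times\fu)/P$ to $X'$, and $\Psi(m_M)$ is the Gysin map of the upper row of the diagram
\[
\begin{array}{ccccc}
(V^{\lambda\ge0}\times\fu)/B&\longrightarrow&(V\times\fu)/P&&\\[2pt]
\big\uparrow&&\big\uparrow{\scriptstyle\sigma}&&\\[2pt]
V^{\lambda\ge0}/B&\longrightarrow&V/P&\stackrel{\pi}{\longrightarrow}&V/G.
\end{array}
\]
The vertical maps are zero sections. Let $r$ be pull-back along $\sigma$ followed by the Gysin map of $\pi$. Let $s$ be pull-back along $\pi$ followed by the Gysin map of $\sigma$. Since $\dim G-\dim M=2\dim\fu$, these are morphisms of degree zero between $\Psi(\cA_M)$ and $\cA_G$.

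The bundle $G\times_P\fu$ is the cotangent bundle of $G/P$. By the self-intersection and projection formulas, $r\circ s$ is multiplication by the integral of its Euler class. Up to sign this is the Euler characteristic of $G/P$, which is a unit in $k$. So $r$ is a split epimorphism. Finally, the square in the diagram is cartesian and transversal. Hence $r\circ\Psi(m_M)$ is restriction to $V^{\lambda\ge0}/B$ followed by the Gysin map of the lower row, which is $m_G$.
\end{proof}

We can now finish the proof of Theorem \ref{local}. By Lemma \ref{summand} and the exactness of $\Psi$, the perverse sheaf $\cH^j_G$ is a summand of $\Psi(\cH^j_M)$, and $\cC^j_G$ is a quotient of $\Psi(\cC^j_M)$. By Lemma \ref{stalks}, $H^0(i^!\cH^j_G)$ is then a summand of $H^0(i^!\cH^j_M)$. As $H^0i^\ast$ is right exact on perverse sheaves, $H^0(i^\ast\cC^j_G)$ is a quotient of $H^0(i^\ast\cC^j_M)$. Since $\rk M=\rk G$, the theorem for $V/M$ implies the theorem for $V/G$. \qed

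\section{Torsion primes and the failure of integrality}

\subsection{Necessity of the condition}

We prove that (b) implies (a), which completes the proof of Theorem \ref{main}. Symmetry is not needed here. After localizing, we may assume that $k=\Zl$ and that all $\cH^j$ are torsion free. Fix $x\in X$ and pass to the local model, so that classes on $BG_x$ act on $\cA$ near $x$. Put $n=\dim X+1$.

\begin{lemma}\label{nilpotent}
If a morphism $c:\cA\to\cA[e]$ induces zero on perverse cohomology, then $c^n$ acts by zero on the stalk cohomology of $\cA$.
\end{lemma}
\begin{proof}
The perverse truncations filter $H^a(\cA)_x$, and the $j$-th graded piece is a subquotient of $H^{a-j}(\cH^j)_x$. It vanishes unless $0\le j-a\le\dim X$. By assumption, $c$ maps the $j$-th truncation into the $(j+e-1)$-st. So it lowers $j-a$ by at least one.
\end{proof}

\begin{proposition}
The prime $\ell$ is not a torsion prime of $G_x^\circ$.
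\end{proposition}
\begin{proof}
Let $T$ be a maximal torus of $G_x$ and $R=H^{even}(BG_x,k)$. The ring $R$ is noetherian, and $H^\ast(BT,k)$ is finite over it \cite{Quillen}. The kernel of the restriction map is the torsion ideal of $R$. A torsion class acts by zero on the torsion free sheaves $\cH^j$. Applying Lemma \ref{nilpotent} to the unit of $H^\ast(BG_x,k)$, we see that it is nilpotent. Hence $\Spec H^\ast(BT,k)\to\Spec R$ is surjective.

The torsion of $H^\ast(BG_x,k)$ has bounded exponent. By the Bockstein spectral sequence, every class in $H^{even}(BG_x,\FF_\ell)$ therefore has an $\ell^a$-th power in the subring $R/\ell R$, and these two rings have the same spectrum. It follows that
\[ \Spec H^\ast(BT,\FF_\ell)\longrightarrow\Spec H^{even}(BG_x,\FF_\ell) \]
is surjective. By Quillen's stratification theorem \cite{Quillen}, the target is a disjoint union of nonempty strata indexed by the conjugacy classes of elementary abelian $\ell$-subgroups, and the image consists of the strata of the subgroups of $T$. So every elementary abelian $\ell$-subgroup lies in a torus, and section 2.2 applies.
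\end{proof}

This argument does not detect the component group. For example, all elementary abelian $2$-subgroups of the normalizer of a maximal torus of $\Sl_2$ lie in the torus. We therefore repeat it in K-theory.

\begin{proposition}
The prime $\ell$ does not divide the order of $\pi_0(G_x)$.
\end{proposition}
\begin{proof}
Let $E$ be a finite Postnikov truncation of the ring spectrum of connective complex K-theory, localized at $\ell$. Consider the sheaf of spectra $p_\ast E$, whose stalk at $x$ computes $E^\ast(BG_x)$. The gluing construction of \cite[1.4]{BBD} along the Luna strata gives a perverse t-structure on sheaves of spectra, defined by the usual conditions on stalks and costalks. The forgetful functor from complexes of $k$-modules is t-exact, and Lemma \ref{nilpotent} holds for $p_\ast E$ with the same proof.

The Postnikov tower of $E$ yields a spectral sequence from finitely many shifted copies of $\bigoplus_j\cH^j$ to the perverse cohomology of $p_\ast E$. Suitable multiples of the components of the Chern character map $E$ to a finite sum of Eilenberg--MacLane spectra, inducing multiplication by nonzero integers on the homotopy groups. As the $\cH^j$ are torsion free, this embeds the initial page into that of a degenerate spectral sequence. So our spectral sequence degenerates, and the perverse cohomology of $p_\ast E$ is torsion free.

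Let $c$ be the regular representation of $\pi_0(G_x)$ minus its dimension. Its class in $E^0(BG_x)$ is torsion, because it comes from the reduced $E$-cohomology of a finite group. Lemma \ref{nilpotent} gives $c^n=0$ in $E^0(BG_x)$, with $n$ independent of the truncation.

Suppose that $\ell$ divides $|\pi_0(G_x)|$. Then $G_x$ contains a cyclic $\ell$-group $A$ with nontrivial image in $\pi_0(G_x)$. The character of $c$ does not vanish on a generator of $A$, so $c^n\ne0$ in the representation ring of $A$. By \cite{Atiyah}, the augmentation ideal of this ring embeds into $\tilde K^0(BA)$, which is the inverse limit of the groups $\tilde E^0(BA)$ over all truncations. This is a contradiction.
\end{proof}

\subsection{The prime two}

\begin{proof}[Proof of Theorem \ref{two}]
Let $G=\Sl_2^3$ and $V=\CC^2\otimes\CC^2\otimes\CC^2$. This module is self-dual, so $V/G$ is symmetric. The invariant ring is generated by Cayley's hyperdeterminant $\Delta$, and each nonzero fiber of $\Delta$ is the orbit of a multiple of
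\[ e_1\otimes e_1\otimes e_1+e_2\otimes e_2\otimes e_2, \]
see \cite[Chapter 14]{GKZ}. An element of the stabilizer fixes or exchanges the two summands. In the second case, its three components would map $e_1\mapsto t_ae_2$ and $e_2\mapsto-t_a^{-1}e_1$, forcing both $t_1t_2t_3=1$ and $t_1t_2t_3=-1$. So the stabilizer is the diagonal torus $S=\{t_1t_2t_3=1\}$. Neither $S$ nor $G$ has a torsion prime, and (a) holds over $\ZZ$.

The complex $\phi_\Delta\,p_\ast\ZZ_{(2)}$ lives at the origin of $V\git G=\CC$. By homogeneity, its cohomology is the equivariant cohomology of the pair $(V,\Delta^{-1}(-1))$, that is, $H^\ast(BG,BS;\ZZ_{(2)})$. In degree five, this group contains the cokernel of $H^4(BG)\to H^4(BS)$. The target has the basis $x_1^2,\ x_1x_2,\ x_2^2$, and the image is spanned by $x_1^2,\ x_2^2,\ (x_1+x_2)^2$. So the cokernel is $\ZZ/2$. The exact functor $\phi_\Delta$ preserves torsion free objects. Hence (b) fails, and so does (c).
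\end{proof}

\subsection{The complex need not split}

Under the conditions of Theorem \ref{main}, the complex $\cA$ need not be the direct sum of the $\cH^j[-j]$. Take the quiver with one vertex and at least two loops, a dimension $d\ge2$, and $k=\ZZ$. Then $\Xst$ is itself a stable face with $S=\GG_m$, and $\ICS_X(\ZZ)\otimes H^2(B\GG_m,\ZZ)$ is a summand of $\cH^3$. If $\cA$ were split, the inclusion of this summand would lift to $\cA[3]$. Composing with the canonical morphism $\ZZ[\dim X]\to\ICS_X(\ZZ)$, we would obtain a class in $H^2(\Xst,\ZZ)=H^2(B\!\Gl_d,\ZZ)$ which restricts to a generator of $H^2(B\GG_m,\ZZ)$ at a simple representation. But the first Chern class restricts to $d$ times a generator.

\end{document}
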